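\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Towards Tests of Chern-Simons Gravity with LISA:\\ the Inspiral Phase through 3.5 Post-Newtonian Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In dynamical Chern-Simons gravity, the correction to the gravitational-wave phase of a spinning black hole binary has been known only at its leading, second post-Newtonian (2PN) order. We derive the 2.5PN, 3PN and 3.5PN terms for quasi-circular orbits with aligned spins and any mass ratio, at first order in the coupling $\xi$. All terms due to orbital dynamics and emission to infinity hold for arbitrary spin. We also evaluate horizon absorption at leading order in spin, which makes the 3.5PN phase complete and explicit through quadratic order in the spins. For an extreme-mass-ratio inspiral at a separation of about ten gravitational radii, the new terms increase the correction to the inspiral rate by about one half.
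\end{abstract}

\section{Motivation}

The \emph{Laser Interferometer Space Antenna} (LISA) will follow compact objects for many thousands of orbits as they fall into massive black holes (BHs). A small departure from General Relativity (GR) can then build up a measurable shift in the gravitational-wave (GW) phase. To test a specific theory one needs the phase that it predicts, with radiation reaction included. Sopuerta and Yunes~\cite{SY} began this program for dynamical Chern-Simons (CS) gravity. They studied geodesics of the slowly rotating BH of Ref.~\cite{YP} and left radiation reaction for later work.

Radiation reaction has since been included in two regimes. For a non-spinning massive BH the fluxes were computed numerically~\cite{PCG}. For spinning BHs, Yagi and collaborators found the leading post-Newtonian (PN) correction to the phase, which is of 2PN order~\cite{YSYT,YYTb}. It has been used in data analysis~\cite{Nair} and extended, still at leading order, to precessing and eccentric orbits~\cite{LTY,LY,Li}. To our knowledge no higher-order term of the aligned-spin phase has been published, although the GR templates to which it is added reach 3.5PN order and beyond. The isolated BH is now known exactly in spin~\cite{HPS}, so the two-body problem is what limits the waveform.

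Here we carry the CS phase to 3.5PN order. The methods are established ones: point-particle effective theory~\cite{GR06,LTY}, 1PN multipole moments~\cite{BD,DEF}, and flux balance with evolving masses and spins~\cite{IN}. The new results are the 3PN and 3.5PN effects of the scalar dipoles, the CS horizon terms in the phase, and the complete phase that follows. As usual in PN theory, the derivation is a formal expansion in the adiabatic approximation.

\section{Inspirals in CS modified Gravity}

With $G=c=1$, the Lagrangian is $R/16\pi+(\alpha/4)\,\vartheta\,{}^*\!RR-(\beta/2)(\nabla\vartheta)^2$. We define $\xi=16\pi\alpha^2/\beta$ and $\varphi=\sqrt{4\pi\beta}\,\vartheta$. The BHs are labelled $A=1,2$, and $B$ denotes the companion of $A$. They have masses $m_A$ and spins $S_A=m_A^2\chi_A$ along the orbital axis $z$. Let
\[
M=m_1+m_2,\quad X_A=\frac{m_A}{M},\quad \eta=X_1X_2,\quad \Delta=X_1-X_2,\quad \zeta=\frac{\xi}{M^4},\quad \zeta_A=\frac{\xi}{m_A^4}.
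\]
We work to first order in $\zeta_A\ll1$. The orbital frequency is $\Omega$, and $v=(M\Omega)^{1/3}=(\pi Mf)^{1/3}$. Masses and spins take their values in the remote past.

The stationary-phase Fourier phase of the dominant harmonic has the form
\begin{equation}
\Psi=\Psi_{\rm GR}+\frac{3}{128\,\eta v^5}\left[\psi_4v^4+\psi_5v^5\ln v+\psi_6v^6+\psi_7v^7+\text{4PN terms}\right]. \label{Psi}
\end{equation}
With $Y_A=\chi_A/X_A$, and up to terms cubic in the spins, we shall find
\begin{equation}
\begin{aligned}
\psi_4/\zeta&=\tfrac{481525}{86016}\,(Y_1^2+Y_2^2)-\tfrac{59875}{6144}\,Y_1Y_2,\\
\psi_5/\zeta&=\tfrac{3545}{10752}\,(Y_1+Y_2),\\
\psi_6/\zeta&\simeq-\sum_A(62.645+54.983X_A-13.494X_A^2)\,Y_A^2+(83.976+23.505\,\eta)\,Y_1Y_2,\\
\psi_7/\zeta&\simeq140.567\,(Y_1^2+Y_2^2)-244.670\,Y_1Y_2-\sum_A(3.139-3.749X_A+1.069X_A^2)\,Y_A .
\end{aligned}\label{explicit}
\end{equation}
Only $\psi_4$ was known before. The exact coefficients, for arbitrary spin, are in Eqs.~(\ref{p4})--(\ref{p7}). We derive them in steps, setting $M=1$ from step (iii) on.

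\medskip
(i) \emph{BH geometry and the CS scalar field}:
A spinning BH carries a scalar dipole, $\varphi\to\mu_A\cos\theta/r^2$, with~\cite{YP,YYTa,YYTb}
\begin{equation}
\mu_A=\frac{\sqrt\xi}{4}\,\frac{\chi_A(1+2w+2w^2)}{(1+w)^2}=\frac{5\sqrt\xi}{16}\,\chi_A+O(\chi_A^3),\qquad w=\sqrt{1-\chi_A^2}. \label{mu}
\end{equation}
Its mass quadrupole and current octupole are $-(1+\delta\kappa_A)m_A^3\chi_A^2$ and $-(1+\delta\lambda_A)m_A^4\chi_A^3$. Here $\delta\kappa_A$ and $\delta\lambda_A$ are $O(\zeta_A)$ functions of the spin, fixed by the isolated solution~\cite{Cano,HPS}. At small spin~\cite{YYTa,YP},
\begin{equation}
\delta\kappa_A=-\tfrac{201}{1792}\,\zeta_A+O(\chi_A^2),\qquad
\Omega_H=\frac{\chi_A}{4m_A}\left(1-\tfrac{709}{7168}\,\zeta_A\right)+O(\chi_A^3). \label{kappa}
\end{equation}
The horizon angular velocity $\Omega_H$ is $-g_{t\phi}/g_{\phi\phi}$ at $r=2m_A$ in the metric used in Ref.~\cite{SY}. We shall need the combinations
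\begin{gather*}
q_A=\frac{\mu_A}{m_AM},\qquad p=q_1q_2,\qquad D=q_1-q_2,\qquad P=X_2q_1+X_1q_2,\\
\cS=X_1^2\chi_1+X_2^2\chi_2,\qquad \sigma=\eta(\chi_1+\chi_2),\qquad \Sigma=X_2\chi_2-X_1\chi_1 ,
\end{gather*}
which obey $\Delta\Sigma=\sigma-\cS$.

\medskip
(ii) \emph{Effective description}:
We model each BH as an absorbing, spinning particle of GR with the above quadrupole and octupole. To its action we add
\begin{equation}
\mu_A\int \hat s^a\nabla_a\varphi\,d\tau , \label{wl}
\end{equation}
where $\hat s^a$ is the unit spin direction. At separation $r$ the dipoles interact with energy $\sim\mu_1\mu_2/r^3$, which is $\zeta v^4$ times the Newtonian energy. Counting $m/r\sim v^2$ and $\mu\sim\sqrt\xi$, no other interaction contributes through $v^7$:
\begin{itemize}
\item Worldline terms linear in $\varphi$ have coefficients $O(\sqrt\xi)$. Shift symmetry and parity allow $(\hat s\cdot\nabla)^\ell\varphi$ only for odd $\ell$. The other terms with at most two derivatives are total derivatives or vanish by the field equations. The rest are smaller than (\ref{wl}) by at least $(m/r)^2$ and enter at $v^8$.
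\item Mass and current multipoles beyond the octupole enter at $v^8$. Conservative tidal responses enter at $v^{10}$. Absorption enters at $v^5$ and is treated in step (v).
\item The bulk coupling is $\sim\sqrt\xi\,\varphi\,E_{ij}B_{ij}$, where $E_{ij}$ and $B_{ij}$ are the electric and magnetic Weyl curvatures. Its effect near a BH is contained in the worldline coefficients. At distances of order $r$ it integrates to $\sqrt\xi\,\varphi\,m^2v/r^3$, which is $v^5$ times (\ref{wl}), so it enters at $v^9$.
\item If one curvature in the bulk coupling belongs to the outgoing wave, it changes the mass quadrupole $mr^2$ by $\xi mv/r^2$, or the current quadrupole $mr^2v$ by $\xi m/r^2$. Both affect the flux at $v^9$.
\end{itemize}
At first order in $\xi$, the effects of the dipoles, of $(\delta\kappa_A,\delta\lambda_A)$ and of absorption add. The second of these is known from GR, so we compute the other two.

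\medskip
(iii) \emph{Motion of the binary}:
In harmonic coordinates the 1PN metric is
\[
ds^2=-e^{-2U}dt^2-8U_i\,dx^idt+e^{2U}d\mathbf{x}^2 .
\]
Since $\sqrt{-g}\,g^{ij}=\delta^{ij}+O(v^4)$, the scalar Lagrangian density keeps its flat form $[\dot\varphi^2-(\nabla\varphi)^2]/8\pi$ up to relative order $v^4$. Gravity therefore acts on the scalar only through (\ref{wl}). The binary is symmetric under $z\to-z$, with $\varphi$ odd. On the orbital plane $\hat s=e^{-U}\partial_z$ and $d\tau=(1-U-v_A^2/2)\,dt$, so (\ref{wl}) gives the Lagrangian
\begin{equation}
L_A=\mu_A\left(1-2U-\tfrac12v_A^2\right)\partial_z\varphi(\mathbf{x}_A). \label{LA}
\end{equation}
Self-fields are discarded as in dimensional regularization, so $U=m_B/r$ here.

For two unit monopoles at separation $\mathbf{R}$, the time-symmetric Green function gives the interaction
\[
\frac1R+\frac{\mathbf{v}_1\cdot\mathbf{v}_2}{2R}-\frac{(\mathbf{R}\cdot\mathbf{v}_1)(\mathbf{R}\cdot\mathbf{v}_2)}{2R^3}.
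\]
For dipoles we apply $\partial_{z_1}\partial_{z_2}$, which turns $R^{-k}$ into $k\,r^{-k-2}$ on the plane. Including the factors in (\ref{LA}), with $\mathbf{n}=\mathbf{R}/r$,
\begin{equation}
L_\mu=\frac{\mu_1\mu_2}{r^3}\left[1-\frac{v_1^2+v_2^2}{2}+\frac{\mathbf{v}_1\cdot\mathbf{v}_2}{2}-\frac32(\mathbf{n}\cdot\mathbf{v}_1)(\mathbf{n}\cdot\mathbf{v}_2)-\frac{2}{r}\right]. \label{Lmu}
\end{equation}
The spin contributions to $U$ and $U_i$ correct this only at relative order $v^5$.

We add the 1PN and spin-orbit Lagrangians of GR, with the covariant spin condition~\cite{Blanchet,Kidder}. The acceleration in the Thomas-precession term is left unreduced, so that term holds for any force. On circular motion with independent $r$ and $\Omega$,
\begin{equation}
\begin{aligned}
\frac L\eta={}&\frac{r^2\Omega^2}{2}+\frac1r+\frac{1-3\eta}{8}r^4\Omega^4+\frac{3+\eta}{2}r\Omega^2-\frac1{2r^2}
+\frac{\sigma}{2}r^2\Omega^3-\frac{2(\cS+\sigma)\Omega}{r}\\
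&+p\left[\frac1{r^3}-\frac{(1-\eta)\Omega^2}{2r}-\frac2{r^4}\right].
\end{aligned}\label{Lcirc}
\end{equation}
Orbits satisfy $\partial_rL=0$ and have energy $E=\Omega\,\partial_\Omega L-L$. At $p=0$,
\[
r=v^{-2}\left[1-\left(1-\tfrac\eta3\right)v^2-\left(\tfrac23\cS+\sigma\right)v^3\right],\qquad
\frac{\partial_r^2L}{\eta}=v^6\left[3+\tfrac{9-13\eta}{2}v^2+3\sigma v^3\right].
\]
On this orbit the last line of (\ref{Lcirc}) and its $r$ derivative are
\[
pv^6\left[1+\tfrac12(1-\eta)v^2+(2\cS+3\sigma)v^3\right],\qquad
-3pv^8\left[1+\tfrac76(1-\eta)v^2+\left(\tfrac83\cS+4\sigma\right)v^3\right].
\]
At fixed $\Omega$ it follows that
\begin{align}
\delta r&=pv^2\left[1+\left(\eta-\tfrac13\right)v^2+\left(\tfrac83\cS+3\sigma\right)v^3\right],\label{dr}\\
\delta E&=\eta pv^6\left[1+\tfrac56(1-\eta)v^2+(4\cS+6\sigma)v^3\right].\label{dE}
\end{align}

\medskip
(iv) \emph{Gravitational and scalar wave emission}:
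The GW flux at infinity is the same functional of the radiative moments as in GR~\cite{SY,SteinY}. The 1PN mass quadrupole is~\cite{BD}
\[
I_{ij}=\int d^3x\left[\hat x_{ij}\,\varrho+\tfrac1{14}\,x^2\hat x_{ij}\,\ddot\varrho-\tfrac{20}{21}\,\hat x_{ijk}\,\dot\varrho_k\right],
\]
where $\varrho=T^{00}+T^{ii}$ is the source of $U$, $\varrho_k=T^{0k}$, and hats denote symmetric trace-free parts.

The bulk scalar adds $\dot\varphi^2/2\pi$ to $\varrho$. This term, like the scalar contribution to $\varrho_k$, is of higher order. Varying (\ref{LA}) with respect to $U$ adds a point source $-2\mu_1\mu_2/r^3$ at each BH. On circular motion, the rotating part of the moment of a point mass at radius $r_A$ is $m_Ar_A^2(1+\frac{19}{42}v_A^2-m_B/r)$. The spin adds $\frac43\Omega S_Ar_A^2$~\cite{Kidder}. The total amplitude is therefore $\eta I$, with
\begin{equation}
I=r^2\left[1+\tfrac{19}{42}(1-3\eta)r^2\Omega^2-\frac{1-2\eta}{r}+\tfrac43\sigma\Omega-\frac{2(1-2\eta)p}{r^3}\right]. \label{I}
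\end{equation}
We include the tail factor and the leading current quadrupole and mass octupole~\cite{Blanchet,Kidder}. In units of $F_N=\frac{32}5\eta^2v^{10}$,
\begin{equation}
\frac{F_g}{F_N}=v^8I^2(1+4\pi v^3)+\frac{v^8r^2}{36}\left(\Delta r^2\Omega+\tfrac32\Sigma\right)^2+\frac{1367}{1008}\Delta^2v^{14}r^6 . \label{Fg}
\end{equation}
By (\ref{dr}), the three terms change by
\[
4pv^4\left[1-\left(\tfrac{94}{21}-\tfrac{41}{14}\eta\right)v^2+\left(4\pi+\tfrac23\cS+\tfrac83\sigma\right)v^3\right],\qquad
pv^6\left(\tfrac16\Delta^2+\tfrac13\Delta\Sigma\,v\right),\qquad \tfrac{1367}{168}\Delta^2pv^6 .
\]
Their sum is
\begin{equation}
\frac{\delta F_g}{F_N}=pv^4\left[4-\left(\tfrac{1613}{168}+\tfrac{43}{2}\eta\right)v^2+\left(16\pi+\tfrac73\cS+11\sigma\right)v^3\right]. \label{dFg}
\end{equation}

To the order needed, $\varphi$ obeys the flat wave equation with the source that follows from (\ref{LA}). A mode $(\ell,j)$ has frequency $\omega=j\Omega$ and carries the flux
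\[
\frac{4\pi\,\omega^{2\ell+2}}{[(2\ell+1)!!]^2}\,
\bigg|\sum_A\mu_A\left(1-2U-\tfrac12v_A^2\right)\partial_z\Big[|\mathbf{x}|^\ell\, Y^*_{\ell j}\Big(1-\frac{\omega^2|\mathbf{x}|^2}{4\ell+6}\Big)\Big]_{\mathbf{x}_A}\bigg|^2 .
\]
The tail of the total mass multiplies this by $1+2\pi|\omega|$. Only modes with $\ell+j$ odd are excited, and those with $j=0$ are static. Through 3.5PN order we need only $(2,\pm1)$ and $(3,\pm2)$. With $w_A=x_A+iy_A$,
\[
F_\varphi=\frac{\Omega^6}{15}(1+2\pi v^3)\,\bigg|\sum_A\mu_Aw_A\Big(1-\frac{2m_B}{r}-\frac47v_A^2\Big)\bigg|^2+\frac{64\,\Omega^8}{105}\,\bigg|\sum_A\mu_Aw_A^2\bigg|^2 .
\]

The centre of mass is fixed by $\sum_A(m_A\mathbf{x}_A+\mathbf{v}_A\times\mathbf{S}_A)=0$, since its 1PN correction vanishes on circular orbits at this order. Up to a common phase,
\[
w_1=r\,(X_2+\eta\Sigma v^3),\qquad w_2=r\,(-X_1+\eta\Sigma v^3).
\]
We use the identities
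\[
X_2q_1-X_1q_2=2\eta D-\Delta P,\qquad X_2^2q_1-X_1^2q_2=\eta D-\Delta P,\qquad \mu_1+\mu_2=P+\Delta D .
\]
The second sum in $F_\varphi$ is then $\eta v^{-4}P$, and the first is
\[
\eta v^{-2}\left\{D-\left[\left(1+\tfrac{89}{21}\eta\right)D-\tfrac{18}{7}\Delta P\right]v^2+\left(\Sigma P-\tfrac53\cS D\right)v^3\right\}.
\]
Hence
\begin{equation}
\begin{aligned}
\frac{F_\varphi}{F_N}=\frac{v^4}{96}\Big\{D^2&+\left[-\left(2+\tfrac{178}{21}\eta\right)D^2+\tfrac{36}{7}\Delta DP+\tfrac{64}{7}P^2\right]v^2\\
&+\left[\left(2\pi-\tfrac{10}{3}\cS\right)D^2+2\Sigma DP\right]v^3\Big\}.
\end{aligned}\label{Fphi}
\end{equation}

\medskip
(v) \emph{Horizon absorption}:
The companion raises an electric tide with $j=\pm2$ and a magnetic tide with $j=\pm1$. Their amplitudes are one third of $|E_{nn}-E_{\lambda\lambda}|$ and of $|B_{nz}|$, where $\lambda$ is the direction of motion. They are~\cite{TP}
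\[
\cE=\frac{m_B}{r^3}\left[1+\tfrac12(X_A-4)v^2\right],\qquad \cB=\frac{m_Bv}{r^3}.
\]
Tides with different $j$ do not interfere, so the torque defines two numbers $h^E_A$ and $h^B_A$, both even in $\chi_A$:
\begin{equation}
\frac{dS_A}{d\tau}=-\tfrac85\,m_A^5\chi_A\left(h^E_A\,\cE^2+h^B_A\,\cB^2\right). \label{torque}
\end{equation}
In GR, $h^E=1+3\chi^2$ and $h^B=1-\frac34\chi^2$~\cite{Poisson}. The companion's scalar gradient is constant and parallel to the spin, so it exerts no torque. The scalar quadrupole tide and the finite tidal frequency correct (\ref{torque}) at relative order $v^3$, which is a 4PN effect.

We claim that the CS corrections are
\begin{equation}
\delta h^E_A=-\tfrac{709}{7168}\,\zeta_A,\qquad \delta h^B_A=\left(b-\tfrac{709}{7168}\right)\zeta_A,\qquad
b=\frac{9\pi^4}{10}-\frac{66505}{768}\simeq1.0731, \label{dh}
\end{equation}
up to $O(\chi_A^2)$.

Consider a unit quadrupolar tide $\propto e^{-i\omega t+ij\phi}$. Let $N$ be its symplectic flux into the BH, normalized so that the energy and angular momentum fluxes are $\omega N$ and $jN$. At $\omega=j\Omega_H$ the perturbation is invariant under the horizon generator $k$, and the ingoing solution is regular on the bifurcate horizon. The symplectic current of the perturbation and its conjugate is a closed, $k$-invariant three-form. Its contraction with $k$ is thus closed, and $N$ is proportional to the integral of this two-form over any sphere around the BH. On the bifurcation sphere $k=0$, so $N=0$.

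To first order in $\omega$ and $\chi_A$ we therefore have $N=c\,(\omega-j\Omega_H)$, where $c$ is the coefficient of the non-rotating BH. This is the familiar superradiant factor~\cite{Poisson,CZI}. Each $h_A$ is thus multiplied by $(c/c^{\rm GR})(\Omega_H/\Omega_H^{\rm GR})$. Polar perturbations of the Schwarzschild metric are unchanged in CS gravity~\cite{PCG}, so (\ref{kappa}) gives $\delta h^E_A$.

It remains to show that $c/c^{\rm GR}=1+b\zeta_A$ for axial perturbations. Low-frequency axial absorption has also been obtained by Rout~\cite{Rout}, and we claim no priority for $b$. We derive it in the normalization needed here.

Take the coupled equations of Ref.~\cite{PCG} for the Regge-Wheeler function $Q$ and the scalar $\Theta$, and rescale $\Theta$ so that the coupling is symmetric. For $\ell=2$ and $\omega\to0$, with $y=2m_A/r$ and $\gamma^2=\frac{27}{2}\zeta_A$, they read
\begin{align*}
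[y^2(1-y)Q']'-(6-3y)Q&=\gamma y^3\Theta,\\
[y^2(1-y)\Theta']'-\left(6+y+\tfrac14\gamma^2y^6\right)\Theta&=\gamma y^3Q .
\end{align*}
Because the coupling is symmetric, the conserved flux is proportional to $\omega(|Q|^2+|\Theta|^2)$ at the horizon $y=1$.

A purely gravitational tide has $Q=y^{-3}+\gamma^2Q_2$ and $\Theta=\gamma g/y$, where $y^2[(1-y)g']'-6g=y$. The solution that is regular at $y=1$ and has no growing part is
\[
g=\Big(\frac6{y^2}-\frac6y+1\Big)\Big[{\rm Li}_2(1-y)-\frac{\pi^2}6\Big]+\Big(3-\frac6y\Big)\ln y+\frac6y-\frac92
=\sum_{n\ge1}\partial_n\!\left(n\,a_ny^n\right),
\]
with $a_n=\frac1{n^2}-\frac3n+\frac6{n+1}-\frac3{n+2}$. In particular $g(1)=\frac32-\frac{\pi^2}{6}$.

The decaying solution of the uncoupled $Q$ equation is $y^{-3}\sum_{k\ge5}y^k/k$, and it has unit Wronskian with $y^{-3}$. Green's identity gives
\[
Q_2(1)=-\int_0^1\frac{g}{y}\sum_{k\ge5}\frac{y^k}{k}\,dy=-\sum_{n\ge1}\partial_n\!\left[a_n(H_{n+4}-H_4)\right],
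\]
where $H_n$ are the harmonic numbers, continued analytically in $n$. We split the sum into three parts, with $Z_3=\sum n^{-3}$:
\begin{gather*}
\sum\partial_n\frac{H_n}{n^2}=-\frac{7\pi^4}{360},\qquad
\sum\partial_n\Big[\Big(a_n-\frac1{n^2}\Big)H_n\Big]=6Z_3-\frac{\pi^2}{4}-3,\\
\sum\partial_n\left[a_n(H_{n+4}-H_n-H_4)\right]=\frac{152041}{20736}-6Z_3 .
\end{gather*}
The first follows from the Euler sums $\sum H_n/n^3=\pi^4/72$ and $\sum H^{(2)}_n/n^2=7\pi^4/360$. The second telescopes, and the third follows by partial fractions. Thus $Q_2(1)=\frac{7\pi^4}{360}+\frac{\pi^2}{4}-\frac{89833}{20736}$, and $b=\frac{27}{2}[g(1)^2+2Q_2(1)]$ has the value stated in (\ref{dh}).

\medskip
(vi) \emph{Radiation reaction effects}:
Write $dt/dv=5\mathcal{R}(v)/(32\eta v^9)$. The stationary-phase relation is $d^2\Psi/d\Omega^2=2/\dot\Omega$. It maps a term $\mathcal{R}_nv^n$ to $\psi_n=40\mathcal{R}_n/[(n-5)(n-8)]$, except that $\psi_5=-\frac{40}{3}\mathcal{R}_5$. In GR, Eqs.~(\ref{Lcirc}) and (\ref{Fg}) give
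\begin{align*}
F_0/F_N&=1-\left(\tfrac{1247}{336}+\tfrac{35}{12}\eta\right)v^2+\left(4\pi-\tfrac{11}{4}\cS-\tfrac54\sigma\right)v^3,\\
\mathcal{R}_0&=1+\left(\tfrac{743}{336}+\tfrac{11}{4}\eta\right)v^2+\left(\tfrac{113}{12}\cS+\tfrac{25}{4}\sigma-4\pi\right)v^3 .
\end{align*}

For the dipoles, energy balance gives
\[
\delta\mathcal{R}=\frac{F_N}{F_0}\left[-\frac{1}{\eta v}\frac{d\,\delta E}{dv}-\mathcal{R}_0\,\frac{\delta F_g+F_\varphi}{F_N}\right].
\]
Inserting (\ref{dE}), (\ref{dFg}) and (\ref{Fphi}), we obtain
\begin{equation}
\delta\mathcal{R}_\mu=-pv^4\left[10+\left(\tfrac{1807}{42}+12\eta\right)v^2+\left(\tfrac{207}{2}\cS+\tfrac{205}{2}\sigma-40\pi\right)v^3\right]
-\frac{v^4}{96}\left[D^2+K_2v^2+K_3v^3\right], \label{Rmu}
\end{equation}
where
\[
K_2=\left(\tfrac{659}{168}-\tfrac{59}{21}\eta\right)D^2+\tfrac{36}{7}\Delta DP+\tfrac{64}{7}P^2,\qquad
K_3=\left(\tfrac{53}{6}\cS+\tfrac{15}{2}\sigma-6\pi\right)D^2+2\Sigma DP .
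\]

For absorption, Eq.~(\ref{torque}) and $d\tau/dt=1-(X_B+X_B^2/2)v^2$ give
\[
\dot S_A=-\frac{F_N}{\Omega}\,\epsilon_Av^5\left\{h^E_A\left[1+\left(\tfrac12+X_A+\tfrac32X_A^2\right)v^2\right]+h^B_Av^2\right\},\qquad \epsilon_A=\tfrac14X_A^3\chi_A .
\]
At leading order $\dot m_A=\Omega\dot S_A$. The total angular momentum $J_{\rm orb}+S_1+S_2$ decreases at the rate $F/\Omega$, where $F$ is the flux at infinity. From $J_{\rm orb}=\partial_\Omega L$,
\[
\partial_{S_A}J_{\rm orb}=-\left(\tfrac{10}{3}\eta+\tfrac52X_B^2\right)v^2,\qquad
\Omega\,\partial_{m_A}J_{\rm orb}=\left(X_B-\tfrac\eta3\right)v^2 .
\]
Therefore
\[
\dot\Omega\,\partial_\Omega J_{\rm orb}=-\frac F\Omega-\sum_A\dot S_A\left[1-\left(\tfrac83\eta+\tfrac32X_B^2\right)v^2\right].
\]

The masses and spins also drift. Integrating their leading rates from $v=0$ gives
\[
\delta S_A=-\tfrac14\eta\,\epsilon_Ah^E_Av^4,\qquad \delta m_A=-\tfrac17\eta\,\epsilon_Ah^E_Av^7 .
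\]
At fixed $\Omega$, these change the Newtonian factor $M^{1/3}/(m_1m_2)$ in $dt/d\Omega$ and the spin-orbit term in $\mathcal{R}_0$. Both changes are of order $v^7$. Collecting the CS terms,
\begin{equation}
\delta\mathcal{R}_H=\sum_A\epsilon_Av^5\left[\delta h^E_A+\left(C_A\,\delta h^E_A+\delta h^B_A\right)v^2\right], \label{RH}
\end{equation}
with
\begin{align*}
C_A={}&\left(\tfrac12+X_A+\tfrac32X_A^2\right)-\left(\tfrac83\eta+\tfrac32X_B^2\right)+\left(\tfrac{995}{168}+\tfrac{17}{3}\eta\right)
+\tfrac17\left(X_B-\tfrac\eta3\right)-\left(\tfrac{113}{48}\eta+\tfrac{25}{16}X_B^2\right)\\
={}&\tfrac1{336}\left(1177+2547X_A-726X_A^2\right).
\end{align*}
The five brackets come, in order, from the torque, the balance law, the factor $\mathcal{R}_0F_N/F_0$, the mass drift and the spin drift.

The phase due to a spin-induced quadrupole and octupole is known through 3.5PN order~\cite{Bohe,Marsat,KAM,Dietrich}. It is the part proportional to $k_A\equiv\delta\kappa_AX_A^2\chi_A^2$ and to $\delta\lambda_A$ in the formulae below. Adding (\ref{Rmu}) and (\ref{RH}) to it gives our main result:
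\begin{align}
\psi_4={}&-100\,p-\tfrac5{48}D^2-50\sum_Ak_A,\label{p4}\\
\psi_5={}&-\tfrac{10}{3}\sum_AX_A^3\chi_A\,\delta h^E_A,\label{p5}\\
\psi_6={}&\left(\tfrac{18070}{21}+240\eta\right)p+\tfrac5{24}K_2+\sum_A\left(\tfrac{47035}{84}+\tfrac{2935}{6}X_A-120X_A^2\right)k_A,\label{p6}\\
\psi_7={}&(2070\,\cS+2050\,\sigma-800\pi)\,p+\tfrac5{24}K_3\nonumber\\
&+10\sum_A\left[\left(X_A^2+\tfrac{308}{3}X_A\right)\chi_A+\left(X_B^2-\tfrac{89}{3}X_B\right)\chi_B-40\pi\right]k_A\nonumber\\
&-\sum_AX_A^3\chi_A\left[440\,\chi_A^2\,\delta\lambda_A+5\,C_A\,\delta h^E_A+5\,\delta h^B_A\right].\label{p7}
\end{align}
No expansion in spin or mass ratio has been made in these four equations. Substituting the small-spin values (\ref{mu}), (\ref{kappa}) and (\ref{dh}) gives (\ref{explicit}).

\medskip
(vii) \emph{Checks}:
The coefficient $\psi_4$ in (\ref{explicit}) agrees with the known one~\cite{YYTb,Nair}. The new ingredients pass the following analytic tests.
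\begin{itemize}
\item For $\mathbf{v}_1=\mathbf{v}_2$, the velocity terms in (\ref{Lmu}) are exactly those of time dilation and length contraction.
\item Consider a test dipole in the Schwarzschild metric at areal radius $r_s=v^{-2}$. Its $(2,1)$ amplitude is proportional to
\[
\frac{d\tau}{dt}\,\frac{1}{r_s}\left[(r_s-1)^2-\tfrac13\right]\Big(1-\frac{\Omega^2r_s^2}{14}\Big)=r_s\left(1-\tfrac{25}{7}v^2+\dots\right).
\]
This agrees with step (iv) at $\eta=0$, $\Delta=-1$, $P=D$.
\item A quadrupole also produces an $r^{-3}$ potential, with $p\to k_A/2$. This substitution reproduces the GR coefficients $-50$, $-120X_A^2$ and $-400\pi$ in (\ref{p4})--(\ref{p7}). For the spin terms of $\psi_7$, a quadrupole has two further effects. The companion's spin multiplies the potential by $1-6X_B\chi_B\Omega$, which adds $-1320X_B\chi_Bk_A$. The moving quadrupole changes the current quadrupole, which adds $\frac53(X_A\chi_A-X_B\chi_B)k_A$. Together with $(1035\,\cS+1025\,\sigma)k_A$, these give exactly the spin terms in the second line of (\ref{p7}).
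\item For a particle orbiting a non-spinning BH, step (v) predicts an extra horizon flux $b\,\zeta v^{10}F_N$. This has the sign and the power of $v$ found numerically in Ref.~\cite{PCG}.
\end{itemize}

\medskip
(viii) \emph{Tests of CS gravity with LISA}:
The system of Ref.~\cite{SY} is a structureless particle orbiting a massive BH of spin $\chi$. In that limit, and through quadratic order in $\chi$,
\begin{equation}
\delta\mathcal{R}\simeq\zeta\chi^2v^4\left(0.560+5.207v^2-7.028v^3\right)-\zeta\chi v^5\left(0.0247-0.0229v^2\right).
\end{equation}
At $v^2=0.1$ the new terms in the first bracket add about $53\%$ to the leading one. The 2PN term alone is thus a poor model at such separations. The higher terms improve the template without adding a parameter.

The result also changes the leading effect at linear order in spin. The correction to $g_{t\phi}$ studied in Ref.~\cite{SY} alters the geodesics at 4.5PN order. Through $\Omega_H$, the same correction alters the phase two PN orders earlier.

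If the small body is itself a spinning BH, the terms in $Y_2=\chi_2/X_2$ dominate (\ref{explicit}). The formulae then require $\zeta_2\ll1$.

\medskip
(ix) \emph{Future Work}:
We have evaluated $\delta h^E_A$ and $\delta h^B_A$ only at zeroth order in spin. They are the only inputs to (\ref{p4})--(\ref{p7}) not supplied by the unperturbed BH, and their spin dependence first matters at cubic order. Eccentricity and precession remain to be treated beyond leading order. Near the last stable orbit the PN series will need to be resummed or calibrated. The scalar $(2,1)$ and $(3,2)$ modes have recently been extracted from binary simulations~\cite{NR}, and those simulations could test the amplitudes found in step (iv).

\end{document}
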